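# Corrected Nodewise Regression: Oracle-Efficient Inference for High-dimensional Sparse Precision Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a corrected nodewise $L_0$-penalized estimator for the precision matrix of a Gaussian graphical model with an unknown graph. We assume that the spectrum is bounded and that the nonzero entries exceed a multiple of $\sqrt{(\log p)/n}$, the order needed for graph recovery. The estimator runs in polynomial time. Every linear functional of it is asymptotically normal, with the Cramér–Rao variance of the model in which the graph is known. No incoherence or separate sparsity condition is needed. The column sparsity $s$ may be of order $n/\log p$, whereas existing nodewise and desparsified procedures require $s=o(\sqrt n)$ and have larger variance in general. The normal approximation holds jointly for all nonzero entries when $s\log^9p=o(n)$.

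We also determine when such efficiency is possible. On any sequence of known graphs, it is attainable if and only if $s=o(n)$, whatever the dimension. The best unbiased estimator exceeds the Cramér–Rao bound by a factor of at most $1+20\chi(s+1)/n$, where $\chi$ is the condition number, and the order $\chi s/n$ is sharp. Finally, without any condition on signal strength, we show that only the weak edges limit root-$n$ inference.

## 1 Introduction

The precision matrix $\Omega=\Sigma^{-1}$ of a Gaussian vector determines its conditional independence graph $G$. Linear functionals of $\Omega$ also give discriminant directions and portfolio weights. Suppose that we observe $n$ independent copies of a $p$-dimensional vector, where $p$ may be far larger than $n$, and that each column of $\Omega$ has at most $s$ nonzero entries. This paper asks how small the variance of an estimator can be, and how large $s$ can be while that variance is attained.

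One line of work removes the bias of a penalized estimator. Ren et al. (2015) and Janková and van de Geer (2015, 2017) obtain asymptotically normal estimators of $\Omega_{ij}$ with variance $(\Omega_{ii}\Omega_{jj}+\Omega_{ij}^2)/n$. Chang et al. (2018) and Klaassen et al. (2023) give simultaneous versions. These results need at least $s\log p=o(\sqrt n)$, which is unavoidable in general when edges may be arbitrarily weak (Ren et al., 2015). The limiting variance is that of the unrestricted model, so it gains nothing from the zeros of $\Omega$.

A second line aims to match an oracle that knows $G$. The penalized likelihood theory of Lam and Fan (2009) requires $p$ plus the number of edges to be smaller than $n$. For a known graph, Le and Zhong (2021) prove normality of a columnwise estimator when $s=o(\sqrt n)$. Meng et al. (2014) show, for fixed $p$, that local estimators improve towards maximum likelihood as their neighborhoods grow. Maximum likelihood itself does not solve the problem. Even on a complete graph its mean is $n\Omega/(n-s-1)$, so its bias dominates once $s\gg\sqrt n$.

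Our starting point is the Nodewise Loreg method of Shu, Chen, Zhang and Zhu (2024). They show that nodewise $L_0$-penalized regression is asymptotically normal without debiasing, and that for Gaussian data its variance is at most the desparsified one. Their theorem assumes $s\log p=o(\sqrt n)$, an incoherence condition, and edge weights of order at least $\sqrt{s(\log p)/n}$. It leaves open how far the variance can be reduced, and they list simultaneous inference as an open direction.

We settle these questions for Gaussian data. Whenever the spectrum is bounded and the edges are strong enough, in order, for the graph to be recovered, our estimator attains the oracle Cramér–Rao bound for every linear functional (Corollary 1). Behind this is a finite-sample variance bound that does not involve $p$ (Theorem 2). Theorems 4 and 5 give the exact order of the unavoidable excess variance and show that $s=o(n)$ is necessary on every sequence of graphs. Theorem 6 treats graphs with weak edges.

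To our knowledge, these are the first results of this kind for general graphs with $p\gg n$. Several ingredients are borrowed:

- The selection step and its analysis follow the forward–backward method of Zhang (2011).
- The equation $E(\hat\Sigma\Omega)=I$ also underlies score matching (Forbes and Lauritzen, 2015).
- Estimating different nuisance quantities on different folds is the device of Newey and Robins (2018). Chang and Kuchibhotla (2026) use cross-fitting for functionals of unstructured precision matrices with $p<n$.
- Wiesel et al. (2010) derive the best unbiased estimator for decomposable graphs.

The key step here is to write the errors of all $p$ nodewise regressions as a single Gaussian divergence. This controls their joint covariance without any factor of $p$.

The paper is arranged as follows. Section 2 defines the estimator, Section 3 states the theory, and Section 4 concludes. All proofs are in the Supplementary Materials. We report no numerical experiments.

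## 2 Method

### 2.1 Notation

The rows of $X\in\mathbb R^{n\times p}$ are independent copies of $x\sim N(0,\Sigma)$, and $\hat\Sigma=X^\top X/n$. We take $n$ to be a multiple of 12, discarding a few rows if necessary. We write $X_{*J}$ for the columns of $X$ in a set $J$. Submatrices keep their original index labels, and $e_j$ is the $j$th coordinate vector. Let $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. For a random array, $\|\cdot\|_{L^q}$ is the $L^q$ norm of its Frobenius norm.

For a graph $G$ on $[p]=\{1,\dots,p\}$, let $N_j$ consist of $j$ and its neighbors. Put $s_j=|N_j|$ and $s=\max_js_j$. Let $\mathbb S_G$ be the space of symmetric matrices whose $j$th column is supported on $N_j$, and let $\mathcal P$ be the orthogonal projection of $\mathbb R^{p\times p}$ onto $\mathbb S_G$. Let $\mathcal M(G)$ be the set of positive definite members of $\mathbb S_G$, and $\mathcal M(G,\kappa)$ the set of those with spectrum in $[1/\kappa,\kappa]$.

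The Fisher information of $\mathcal M(G)$ is $(n/2)\mathcal I_\Sigma$, where
$$\mathcal I_\Sigma(V)=\mathcal P(\Sigma V\Sigma),\qquad V\in\mathbb S_G .$$
Its eigenvalues lie between $\lambda_{\min}(\Sigma)^2$ and $\lambda_{\max}(\Sigma)^2$. Every linear functional of $\Omega$ has the form $\langle A,\Omega\rangle$ with $A\in\mathbb S_G$. For example, $A=\mathcal P(ab^\top)$ gives $a^\top\Omega b$. The Cramér–Rao bound for this functional is $v(A)/n$, where
$$V_A=\mathcal I_\Sigma^{-1}A,\qquad v(A)=2\langle A,V_A\rangle=2\operatorname{tr}\{(V_A\Sigma)^2\}=\operatorname{var}(x^\top V_Ax).$$
On $\mathcal M(G,\kappa)$ we have $2\kappa^{-2}\|A\|_F^2\le v(A)\le2\kappa^2\|A\|_F^2$.

### 2.2 Nodewise $L_0$-penalized regression

For $J\subseteq[p]\setminus\{j\}$, define
$$Q_j(J)=\min_\beta\|X_{*j}-X_{*J}\beta\|_2^2/n,\qquad F_j(J)=Q_j(J)+\lambda|J|.$$

**Algorithm 1 (Selection).** Input: $X$ and $\lambda$.

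1. For each $j$, start from $J=\emptyset$.
2. While adding or removing one index lowers $F_j$ by at least $\lambda/2$, make such a change. Call the final set $\hat J_j$.
3. Output the graph $\hat G$ that joins $i$ and $j$ when $i\in\hat J_j$ and $j\in\hat J_i$.

### 2.3 The corrected nodewise estimator

Given a graph and a data matrix $X$ with $m$ rows, define the *pilot* $\tilde\Omega$ column by column:
$$\tilde\Omega_{N_j,j}=(m-s_j-1)\,(X_{*N_j}^\top X_{*N_j})^{-1}e_j, \tag{1}$$
with all other entries zero. This is nodewise least squares with a degrees-of-freedom adjustment.

**Algorithm 2 (Correction).** Input: $X$, $G$ and $\kappa$. If $n<48s$, output $I$. Otherwise proceed as follows.

1. Split the rows into three folds of size $m=n/3$. On fold $a$, compute the sample covariance $\hat\Sigma_a$, the pilot $\tilde\Omega_a$, and $\bar\Omega_a=\mathcal P\tilde\Omega_a$.
2. Clip the eigenvalues of $\bar\Omega_a$ to $[1/(2\kappa),2\kappa]$ to obtain $\check\Omega_a$. Set $\check\Sigma_a=\check\Omega_a^{-1}$.
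3. Summing over the three cyclic permutations $(a,b,c)$ of $(1,2,3)$, output
$$\hat\Omega_G=\frac13\sum_{(a,b,c)}\Big\{\bar\Omega_a-\mathcal I_{\check\Sigma_c}^{-1}\,\mathcal P\big[(\hat\Sigma_b\bar\Omega_a-I)\check\Sigma_c\big]\Big\},\qquad \hat v(A)=2\langle A,\mathcal I_{\check\Sigma_1}^{-1}A\rangle. \tag{2}$$

The final estimator is $\hat\Omega=\hat\Omega_{\hat G}$. The two algorithms use the same data and run in polynomial time.

A Fisher scoring step would use $\hat\Sigma_b-\bar\Omega_a^{-1}$, which is biased. The replacement in (2) agrees with it to first order. It has mean exactly zero, however inaccurate $\check\Sigma_c$ may be.

## 3 Theoretical results

We use the following assumptions, in which $G$ is the graph of $\Omega$.

- **(A1)** (Bounded spectrum) $\Omega\in\mathcal M(G,\kappa)$ for a constant $\kappa$.
- **(A2)** (Dimension and tuning) $p\to\infty$, $\log p=o(n)$, and $\lambda=M_1(\log p)/n$.
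- **(A3)** (Signal strength) Every nonzero off-diagonal entry satisfies $|\Omega_{ij}|\ge\tau:=M_2\sqrt{(\log p)/n}$.

Here $M_1$ is sufficiently large given $\kappa$, and $M_2$ is sufficiently large given $M_1$ and $\kappa$. The order of $\tau$ is necessary for graph recovery (Wang et al., 2010).

Each column of $\Omega$ has norm at most $\kappa$. Hence (A1)–(A3) already imply
$$s\le1+\kappa^2/\tau^2=O(n/\log p)=o(n). \tag{3}$$
Star graphs show that this order can be reached. Below, $C$ denotes a constant depending only on $\kappa$, except that in Theorems 1 and 6 it may also depend on $M_1$ and $M_2$.

### 3.1 Support recovery and convergence rates

Define the weak part of column $j$ by $w_j^2=\sum_{i\ne j}\Omega_{ij}^2\,I(|\Omega_{ij}|<\tau)$.

**Theorem 1 (Support recovery).** *Fix $C_0>0$. Assume (A1) and (A2), with $M_1$ and $M_2$ also sufficiently large given $C_0$. With probability $1-O(p^{-C_0})$, for every $j$, Algorithm 1 makes $O(n/\log p)$ changes, and*
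$$|\hat J_j|\le Cn/\log p,\qquad \sum_{i\notin\hat J_j\cup\{j\}}\Omega_{ij}^2\le Cw_j^2 .$$
*If (A3) also holds, then $\hat G=G$ on the same event.*

The next theorem holds for every $p$ and every graph.

**Theorem 2 (Dimension-free expansion).** *Let $n\ge48s$. The estimator $\hat\Omega_G$ is unbiased on $\mathcal M(G)$. If $\Omega\in\mathcal M(G,\kappa)$, $A\in\mathbb S_G\setminus\{0\}$ and $2\le q\le n/24$, then*
$$\langle A,\hat\Omega_G-\Omega\rangle=-\langle V_A,\hat\Sigma-\Sigma\rangle+r(A),\qquad \|r(A)\|_{L^q}\le Cq^4\frac{\sqrt s}{n}\|A\|_F, \tag{4}$$
*and $\|\hat v(A)/v(A)-1\|_{L^q}\le Cq^2\sqrt{s/n}$. Moreover,*
$$\frac{v(A)}n\le\operatorname{var}\langle A,\hat\Omega_G\rangle\le\Big(1+\frac{Cs}n\Big)\frac{v(A)}n. \tag{5}$$

Thus the whole covariance operator of $\hat\Omega_G$ is within a factor $1+Cs/n$ of the inverse Fisher information. This remains true when the model has far more than $n$ parameters.

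### 3.2 Asymptotic normality

Let $A_1,\dots,A_K$ be nonzero elements of $\mathbb S_G$, and put $\ell=2+\log K$. Let $\xi$ be a centered Gaussian vector with
$$\operatorname{cov}(\xi_k,\xi_l)=2\langle A_k,V_{A_l}\rangle\big/\sqrt{v(A_k)v(A_l)}.$$
Each $\xi_k$ is standard normal.

**Theorem 3 (Asymptotic normality).** *If $s\ell^9=o(n)$, then*
$$\sup_{\mathcal B}\left|P\left\{\Big(\frac{\sqrt n\,\langle A_k,\hat\Omega_G-\Omega\rangle}{\sqrt{\hat v(A_k)}}\Big)_{k\le K}\in\mathcal B\right\}-P(\xi\in\mathcal B)\right|\to0. \tag{6}$$
*The supremum is over hyperrectangles. The convergence is uniform in $p$, $G$, $\Omega\in\mathcal M(G,\kappa)$ and $A_1,\dots,A_K$.*

Combining Theorems 1 and 3 with (3) gives our main result.

**Corollary 1 (Oracle efficiency).** *Assume (A1)–(A3), and use $\hat G$ in place of the unknown graph. Then $\hat\Omega$ has the correct support with probability tending to one. For every sequence of nonzero $A\in\mathbb S_G$,*
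$$\sqrt n\,\langle A,\hat\Omega-\Omega\rangle\big/\sqrt{\hat v(A)}\ \Rightarrow\ N(0,1),\qquad \hat v(A)/v(A)\to1\ \text{in probability}.$$
*If also $s\log^9p=o(n)$, then (6) holds for $\hat\Omega$ jointly over all nonzero entries of $\Omega$.*

Indeed, $\hat\Omega=\hat\Omega_G$ on the event $\hat G=G$. The entries are then nonzero with high probability because their errors are $o_P(\tau)$ or, more precisely, as verified at the end of the proof of Theorem 3. By Šidák's inequality, (6) yields simultaneous confidence intervals without estimating the correlations of $\xi$.

**Remark 1 (Comparison of variances).** For $i\in N_j$, let $H=\Sigma_{N_jN_j}^{-1}$. The asymptotic variance of Nodewise Loreg is $H_{ii}H_{jj}+H_{ij}^2$. We show in the Supplementary Materials that
$$v\big(\mathcal P(e_ie_j^\top)\big)\le H_{ii}H_{jj}+H_{ij}^2\le\Omega_{ii}\Omega_{jj}+\Omega_{ij}^2. \tag{7}$$
The second inequality is due to Shu et al. (2024).

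The gaps can be arbitrarily large. Let $x_1,x_2$ be standard normal with correlation $\rho$. Let $x_3=bx_1+\epsilon_3$ and $x_4=bx_2+\epsilon_4$, with independent standard normal noise. As $\rho\to0$, the three variances in (7) for $\Omega_{12}$ tend to $1$, $1+b^2$ and $(1+b^2)^2$.

**Remark 2 (Biased estimators do no better).** Put $B=2V_A/\sqrt{nv(A)}$. Along the path $\Omega+tB$, the log-likelihood ratio is
$$-t\sqrt{n/v(A)}\,\langle V_A,\hat\Sigma-\Sigma\rangle-t^2/2+O(n^{-1/2}),$$
and the functional changes by $t\sqrt{v(A)/n}$. This path is locally asymptotically normal with unit information. By the theorem of Hájek (1972), the limit in Corollary 1 is therefore locally minimax among all estimators, including those that know $G$. Since $\|B\|_F=O(n^{-1/2})=o(\tau)$, the path respects (A1) and (A3) whenever they hold with a constant factor to spare.

### 3.3 The sharp threshold for efficiency

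The statistic $\mathcal P\hat\Sigma$ is complete and sufficient for $\mathcal M(G)$. Hence
$$\hat\Omega^{\rm U}=E(\mathcal P\tilde\Omega\mid\mathcal P\hat\Sigma),$$
with (1) computed from all $n$ rows, is the minimum variance unbiased estimator. It needs no tuning, but we do not know how to compute it efficiently on a general graph. Let $\chi=\lambda_{\max}(\Omega)/\lambda_{\min}(\Omega)$.

**Theorem 4 (Best unbiased estimator).** *For every graph, every $n\ge4s+12$, every $\Omega\in\mathcal M(G)$ and every $A\in\mathbb S_G$,*
$$\frac{v(A)}n\le\operatorname{var}\langle A,\hat\Omega^{\rm U}\rangle\le\Big(1+\frac{20\chi(s+1)}n\Big)\frac{v(A)}n .$$

**Theorem 5 (Lower bounds).**

*(i) Let $G$ be any graph, let $h$ be a vertex of degree $s-1$, and put $A=e_he_h^\top$. At $\Omega=I$, every estimator of $\Omega_{hh}$ that is unbiased on $\mathcal M(G)$ has variance at least $\{1+(s-1)/(n+2)\}\,v(A)/n$.*

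*(ii) There is an absolute constant $c>0$ with the following property. For every $d\ge1$ and every even $k\ge4$, there are a graph with $s=d+4$, a matrix $\Omega\in\mathcal M(G)$ with $\chi\le2k+1$, and a nonzero $A\in\mathbb S_G$, such that every unbiased estimator of $\langle A,\Omega\rangle$ has variance at least $(1+ckd/n)\,v(A)/n$.*

*(iii) Consider any sequence of graphs with a vertex $h$ of degree at least $\gamma n$, where $\gamma\in(0,1]$ is fixed, and put $A=e_he_h^\top$. No estimator $\hat\theta$, biased or not, satisfies $\sqrt{n/v(A)}\,(\hat\theta-\Omega_{hh})\Rightarrow N(0,1)$ uniformly over $\mathcal M(G,2)$.*

Parts (i) and (ii) show that the excess terms in (5) and in Theorem 4 have the right order. Theorem 3 and part (iii) give a characterization: on any sequence of graphs, uniformly efficient estimation of the entries over $\mathcal M(G,2)$ is possible if and only if $s=o(n)$.

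### 3.4 Discussion on a desparsified estimator

Without (A3) the graph cannot be recovered, but the same ideas still relax the condition $s\log p=o(\sqrt n)$. Split the data into four folds. Run Algorithm 1 on fold 0, and compute (1) on folds 1 and 2 with $N_j=\hat J_j\cup\{j\}$. Form
$$\tilde\Omega_1+\tilde\Omega_2^\top-\tilde\Omega_2^\top\hat\Sigma_3\tilde\Omega_1,$$
using zero instead if some $|N_j|$ exceeds $n/8-3$. Let $\hat T$ be the average of this matrix over the four cyclic rotations of the folds.

**Theorem 6 (Only weak edges matter).** *Under (A1) and (A2), for any $i$ and $j$, uniformly in $\Omega$,*
$$\hat T_{ij}-\Omega_{ij}=-\Omega_{*i}^\top(\hat\Sigma-\Sigma)\Omega_{*j}+O_P\Big(w_iw_j+\frac{w_i+w_j+(\log p)^{-1/2}}{\sqrt n}\Big).$$
*In particular, if $w_i^2+w_j^2=o(n^{-1/2})$, then $\sqrt n(\hat T_{ij}-\Omega_{ij})/(\Omega_{ii}\Omega_{jj}+\Omega_{ij}^2)^{1/2}\Rightarrow N(0,1)$.*

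Since $w_j^2\le s\tau^2$, this recovers the minimax rate $n^{-1/2}+s(\log p)/n$ of Ren et al. (2015). Their lower bound shows that the order $w_iw_j$ cannot be improved in general. However, edges stronger than $\tau$ do not enter our bound, whatever their number. Li (2020) makes a related distinction between strong and weak coefficients in linear regression.

## 4 Conclusion

In a Gaussian graphical model with bounded spectrum, edges strong enough for graph recovery are also strong enough for fully efficient inference in polynomial time. The relative cost of estimating the remaining parameters is of order $s/n$ and does not depend on $p$. The restriction to degrees below $\sqrt n$ comes from weak edges alone.

Our proofs use Gaussianity, whereas the normality results of Shu et al. (2024) cover sub-Gaussian data. Our algorithms also take the bound $\kappa$ as an input. Removing these restrictions, reducing the power of $\log p$ in the simultaneous result, and attaining the linear dependence on $\chi$ of Theorem 4 in polynomial time remain open.

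## Supplementary Materials: Theoretical proofs

### S.1 Three lemmas

Let $Z$ be a standard Gaussian vector. For a vector field $\Psi$ on the same space, write $\delta\Psi=\langle Z,\Psi\rangle-\operatorname{div}\Psi$.

**Lemma 1.** *Let $q\ge2$, and let $\Psi$ and its weak derivative $\nabla\Psi$ be in $L^q$. Then $E\,\delta\Psi=0$, and, with an absolute constant $C$,*
$$\|\delta\Psi\|_{L^2}^2\le\|\Psi\|_{L^2}^2+\|\nabla\Psi\|_{L^2}^2,\qquad \|\delta\Psi\|_{L^q}\le Cq^2\big(\|\Psi\|_{L^q}+\|\nabla\Psi\|_{L^q}\big).$$

*Proof.* The mean and the $L^2$ bound are standard (Nualart, 2006, Proposition 1.3.1). The $L^q$ bound is Meyer's inequality, and we only need to track its constant.

Let $\mathcal N$ be the Ornstein–Uhlenbeck number operator. Put $\mathcal R=\nabla\mathcal N^{-1/2}$, equal to zero on constants, and $r=q/(q-1)$. Arcozzi (1998) proves $\|\mathcal Rg\|_{L^r}\le Cq\|g\|_{L^r}$ in every dimension. The bound extends to vector-valued $g$: apply it to a Gaussian linear combination of the coordinates and use the Khintchine–Kahane inequality.

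Let $\mathcal J=(1+\mathcal N)^{-1}$. Both $\mathcal J$ and $\mathcal J^{1/2}$ are averages of the Ornstein–Uhlenbeck semigroup, so they are contractions on $L^r$. The binomial series then shows that $(\mathcal N\mathcal J)^{1/2}=(1-\mathcal J)^{1/2}$ has norm at most 2.

For a polynomial $g$, put $F=\mathcal J^{1/2}\mathcal Rg$. Since $\nabla\mathcal N=(1+\mathcal N)\nabla$, we have $\nabla g=(1+\mathcal N)F$. Therefore
$$E(g\,\delta\Psi)=E\langle\nabla g,\Psi\rangle=E\langle F,\Psi\rangle+E\langle\nabla F,\nabla\Psi\rangle .$$
Here $\|F\|_{L^r}\le Cq\|g\|_{L^r}$. Also $\nabla F=\mathcal R(\mathcal N\mathcal J)^{1/2}\mathcal Rg$ has norm at most $Cq^2\|g\|_{L^r}$. Hölder's inequality and duality finish the proof. ∎

**Lemma 2.** *Let $\Omega\in\mathcal M(G)$, and compute (1) from $m\ge2s+6$ rows. For $B\in\mathbb R^{p\times p}$, put $\rho(B)^2=\sum_jB_{N_j,j}^\top\Sigma_{N_jN_j}^{-1}B_{N_j,j}$. Then $E\tilde\Omega=\Omega$, and*
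$$\operatorname{var}\langle B,\tilde\Omega\rangle\le\frac{10\,\lambda_{\max}(\Omega)}m\,\rho(B)^2. \tag{8}$$
*For $2\le q\le m/8$, we also have $\|\langle B,\tilde\Omega-\Omega\rangle\|_{L^q}\le Cq^2\rho(B)\sqrt{\lambda_{\max}(\Omega)/m}$, with an absolute constant $C$.*

*Proof.* Let $b_j=B_{N_j,j}$ and $W_j=X_{*N_j}^\top X_{*N_j}$. Let $\Pi_j$ be the projection onto the column space of $X_{*N_j}$. Define $\Phi\in\mathbb R^{m\times p}$ by its columns $\Phi_j=X_{*N_j}W_j^{-1}b_j$. Differentiation gives
$$d\Phi_j=(I-\Pi_j)\,(dX_{*N_j})\,W_j^{-1}b_j-X_{*N_j}W_j^{-1}(dX_{*N_j})^\top\Phi_j. \tag{9}$$

We first apply the Stein–Haff identity (Haff, 1979) to all columns at once. Taking $dX=e_ke_j^\top$ in (9) and summing the $k$th coordinates over $k$ gives
$$\sum_k\frac{\partial\Phi_{kj}}{\partial X_{kj}}=(m-s_j)\,e_j^\top W_j^{-1}b_j-e_j^\top W_j^{-1}b_j=b_j^\top\tilde\Omega_{N_j,j}.$$
Since $\Omega_{*j}$ is supported on $N_j$, we also have $\Phi_j^\top X\Omega_{*j}=b_j^\top\Omega_{N_j,j}$. Write $X=Z\Sigma^{1/2}$ with $Z$ standard Gaussian, and set $\Psi=\Phi\Omega^{1/2}$. The divergence of $\Psi$ in $Z$ equals that of $\Phi$ in $X$, and $\langle Z,\Psi\rangle=\langle X\Omega,\Phi\rangle$. Hence
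$$\delta\Psi=\langle B,\Omega-\tilde\Omega\rangle .$$

Next we bound $\Psi$ and its derivative. Pointwise,
$$\|\Psi\|_F^2\le\lambda_{\max}(\Omega)\sum_j\|\Phi_j\|_2^2,\qquad \|\nabla_Z\Psi\|_F^2\le\lambda_{\max}(\Omega)\sum_j\|\nabla_Z\Phi_j\|_F^2 .$$
Fix $j$, and put $k=s_j$, $Y=X_{*N_j}\Sigma_{N_jN_j}^{-1/2}$, $W=Y^\top Y$ and $u=\Sigma_{N_jN_j}^{-1/2}b_j$. Then $\Phi_j=YW^{-1}u$, and $Y=ZO$ for a matrix $O$ with orthonormal columns. The two terms in (9) are orthogonal, so
$$\|\Phi_j\|_2^2=u^\top W^{-1}u,\qquad \|\nabla_Z\Phi_j\|_F^2=(m-k)\,u^\top W^{-2}u+\operatorname{tr}(W^{-1})\,u^\top W^{-1}u. \tag{10}$$

The inverse Wishart moments (von Rosen, 1988) are
$$EW^{-1}=\frac{I}{m-k-1},\qquad EW^{-2}=\frac{(m-1)I}{(m-k)(m-k-1)(m-k-3)} .$$
Use rotation invariance, the inequality $(\operatorname{tr}W^{-1})^2\le k\operatorname{tr}W^{-2}$, and $m-k-3\ge m/2$. The two expressions in (10) then have means at most $2\|u\|_2^2/m$ and $8\|u\|_2^2/m$.

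The field $\Psi$ is smooth outside an algebraic set of codimension at least two, which almost every axis-parallel line avoids. Its classical derivative is therefore a weak derivative. Lemma 1 now gives unbiasedness and (8).

For higher moments, let $\sigma$ be the smallest singular value of $Y$. For $t\ge1$,
$$P\big\{\sigma^{-1}\ge t\,e\sqrt m/(m-k+1)\big\}\le t^{-(m-k+1)}$$
(Halko et al., 2011, Proposition 10.4). Thus $\|\sigma^{-2}\|_{L^q}\le C/m$ for $q\le m/8$. The expressions in (10) are at most $\|u\|_2^2\sigma^{-2}$ and $m\|u\|_2^2\sigma^{-4}$. Sum over $j$ by Minkowski's inequality in $L^{q/2}$, and apply Lemma 1. ∎

**Lemma 3.** *Let $\Omega\in\mathcal M(G,\kappa)$, $m\ge2s+6$ and $2\le q\le m/8$. On one fold, put $\Delta=\bar\Omega-\Omega$. For every fixed $B\in\mathbb R^{p\times p}$,*
$$\|\langle B,\Delta\rangle\|_{L^q}\le\frac{Cq^2}{\sqrt m}\|B\|_F,\qquad \|\Delta B\|_{L^q}+\|(\check\Sigma-\Sigma)B\|_{L^q}\le Cq^2\sqrt{\frac sm}\,\|B\|_F .$$

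*Proof.* The first bound is Lemma 2 applied to $\mathcal PB$. Next, $(\Delta B)_{il}=\sum_{k\in N_i}\Delta_{ik}B_{kl}$. The first bound and Minkowski's inequality give
$$\|\Delta B\|_{L^q}^2\le\frac{Cq^4}m\sum_{i,l}\sum_{k\in N_i}B_{kl}^2\le\frac{Cq^4s}m\|B\|_F^2 .$$

It remains to handle the clipping. Put $\mu=(\kappa+\kappa^{-1})/2$, $r=(\kappa-\kappa^{-1})/2$ and $R=r+1/(2\kappa)$. Let $D=\bar\Omega-\mu I$ and $D_0=\Omega-\mu I$, so that $\|D_0\|_2\le r$ and $\Delta=D-D_0$. Let $\Pi$ be the spectral projection of $D$ onto eigenvalues of modulus greater than $R$. Inverting $D$ on the range of $\Pi$, we have the convergent telescoping series
$$\Pi=\sum_{k\ge0}\big(D^{-k}\Pi D_0^k-D^{-k-1}\Pi D_0^{k+1}\big)=\sum_{k\ge0}D^{-k-1}\Pi\,\Delta D_0^k .$$
Now $\bar\Omega-\check\Omega=g(D)$, where $g$ vanishes on $[-R,R]$ and $|g(t)|\le|t|$. Hence
$$\|(\bar\Omega-\check\Omega)B\|_F\le\sum_{k\ge0}R^{-k}\|\Delta D_0^kB\|_F .$$
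Each $D_0^kB$ is deterministic and $r<R$. So the bound for $\Delta B$ also holds for $(\check\Omega-\Omega)B$, with a larger constant. Finally, $(\check\Sigma-\Sigma)B=-\check\Sigma(\check\Omega-\Omega)\Sigma B$ and $\|\check\Sigma\|_2\le2\kappa$. ∎

### S.2 Proof of Theorem 1

With probability $1-O(e^{-cn})$, every principal submatrix of $\hat\Sigma$ of order at most $c_0n/\log p$ has spectrum in $[1/(2\kappa),2\kappa]$. This follows from Wishart concentration and a union bound, for a small absolute constant $c_0$. On this event $F_j(\emptyset)\le2\kappa$. Hence there are at most $4\kappa/\lambda$ changes, and $|\hat J_j|\le2\kappa/\lambda$.

Fix $j$. Put $J=\hat J_j$, $H=\{i\ne j:|\Omega_{ij}|\ge\tau\}$ and $U=J\cup H$. Since $|H|\le\kappa^2/\tau^2$, we have $|U|\le c_0n/\log p$ when $M_1$ and $M_2$ are large.

All coefficient vectors below are padded with zeros. Let $\alpha=-\Omega_{\setminus j,j}/\Omega_{jj}$. Let $\alpha^H$ be the population coefficient vector of $x_j$ on $x_H$, with residual $\epsilon$, and put $\zeta=\operatorname{cov}(x_{\setminus j},\epsilon)=\Sigma_{\setminus j,\setminus j}(\alpha-\alpha^H)$. The projection property of $\alpha^H$ gives
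$$\|\alpha-\alpha^H\|_2+\|\zeta\|_2\le Cw_j .$$
For a set $T$, let $\beta^T$ be the least squares coefficient vector, and put $g^T=X_{*\setminus j}^\top(X_{*j}-X_{*\setminus j}\beta^T)/n$.

Condition on $X_{*H}$. The vector $\beta^H-\alpha^H$ is centered Gaussian with covariance $\operatorname{var}(\epsilon)\hat\Sigma_{HH}^{-1}/n$. For $i\notin H$, the variable $ng_i^H$ is a sum of $n-|H|$ independent copies of a product of two jointly Gaussian variables. Each copy has mean $\zeta_i$, and both factors have variance at most $\kappa$. Gaussian and Bernstein tail bounds therefore show that, with probability $1-O(p^{-C_0})$, for all $i$ and $j$,
$$|\beta_i^H-\alpha_i^H|\le\nu,\qquad |g_i^H|\le|\zeta_i|+\nu,\qquad \nu=C_1\sqrt{(\log p)/n}.$$
Here $C_1$ depends only on $\kappa$ and $C_0$.

Adding $i$ to $J$ lowers $Q_j$ by at least $(g_i^J)^2/\hat\Sigma_{ii}$. Removing $i$ raises $Q_j$ by at most $\hat\Sigma_{ii}(\beta_i^J)^2$. The stopping rule thus gives $(g_i^J)^2\le3\kappa\lambda$ for $i\notin J$, and $(\beta_i^J)^2\ge\lambda/(4\kappa)$ for $i\in J$.

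Let $f=|J\setminus H|$ and $d=|H\setminus J|$. For $T\in\{J,H\}$ we have $(\beta^U-\beta^T)_U=\hat\Sigma_{UU}^{-1}g_U^T$, and $g^T$ vanishes on $T$. Hence
$$\|\beta^J-\beta^H\|_2\le2\kappa\big(\sqrt{3\kappa\lambda d}+\nu\sqrt f+\|\zeta\|_2\big).$$
Considering only the coordinates in $J\setminus H$ and $H\setminus J$ gives
$$\sqrt2\,\|\beta^J-\beta^H\|_2\ge\sqrt{f\lambda/(4\kappa)}+\|\alpha_{H\setminus J}\|_2-\nu\sqrt d-\|\alpha-\alpha^H\|_2 .$$
Also $\|\alpha_{H\setminus J}\|_2\ge\tau\sqrt d/\kappa$. Choosing $M_1$ and then $M_2$ large, we obtain
$$\sqrt{f\lambda}+\|\alpha_{H\setminus J}\|_2\le Cw_j .$$
This proves the bound on the omitted entries. Under (A3) we have $w_j=0$, so $f=d=0$. ∎

### S.3 Proof of Theorem 2

By independence and Lemma 2, $E(\hat\Sigma_b\bar\Omega_a-I\mid\text{fold }c)=0$. Since $\check\Sigma_c$ and $\mathcal I_{\check\Sigma_c}^{-1}$ are bounded, $\hat\Omega_G$ is unbiased on $\mathcal M(G)$.

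Fix $(a,b,c)$. Write
$$V=V_A,\quad W=V\Sigma,\quad \check V=\mathcal I_{\check\Sigma_c}^{-1}A,\quad \check W=\check V\check\Sigma_c,\quad \Delta=\bar\Omega_a-\Omega,\quad \Xi=\hat\Sigma_b-\Sigma .$$
The corresponding term of (2) estimates $\langle A,\Omega\rangle$ with error
$$\langle A,\Delta\rangle-\langle\check W,\ \Xi\Omega+\Sigma\Delta+\Xi\Delta\rangle .$$
Because $\Delta\in\mathbb S_G$, we have $\langle W,\Sigma\Delta\rangle=\langle\Sigma V\Sigma,\Delta\rangle=\langle A,\Delta\rangle$. Also $\langle W,\Xi\Omega\rangle=\langle V,\Xi\rangle$. The error is therefore exactly
$$-\langle V,\Xi\rangle-\langle(\check W-W)\Omega,\Xi\rangle-\langle\Sigma(\check W-W),\Delta\rangle-\langle\check W\Delta,\Xi\rangle. \tag{11}$$

We have the identities
$$\check V-V=-\mathcal I_{\check\Sigma_c}^{-1}\mathcal P\big[(\check\Sigma_c-\Sigma)V\Sigma+\check\Sigma_cV(\check\Sigma_c-\Sigma)\big],\qquad \check W-W=(\check V-V)\check\Sigma_c+V(\check\Sigma_c-\Sigma).$$
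Both differences have Frobenius norm at most $C\|(\check\Sigma_c-\Sigma)V\|_F$. Lemma 3 gives
$$\|\check V-V\|_{L^q}+\|\check W-W\|_{L^q}\le Cq^2\sqrt{s/m}\,\|A\|_F. \tag{12}$$
This also proves the assertion about $\hat v(A)$.

For fixed $B$, Gaussian hypercontractivity gives $\|\langle B,\Xi\rangle\|_{L^q}\le Cq\|B\|_F/\sqrt m$. We now bound the last three terms of (11).

- For the second term, condition on fold $c$ and use this inequality and (12). The bound is $Cq^3\sqrt s\,\|A\|_F/m$.
- For the third term, condition on fold $c$ and use Lemma 3 and (12). The bound is $Cq^4\sqrt s\,\|A\|_F/m$.
- For the fourth term, first condition on folds $a$ and $c$. Then apply Lemma 3 to $\Delta\check W^\top$ given fold $c$, using $\|\check W\|_F\le C\|A\|_F$. The bound is $Cq^3\sqrt s\,\|A\|_F/m$.

Averaging over the three permutations proves (4).

Finally, let $\hat\theta$ be any estimator of $\langle A,\Omega\rangle$ that is unbiased on $\mathcal M(G)$ and has finite variance at $\Omega$. Differentiating its mean in the direction $B\in\mathbb S_G$, as is permitted in an exponential family, gives
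$$-\tfrac n2E\{\hat\theta\,\langle B,\hat\Sigma-\Sigma\rangle\}=\langle A,B\rangle. \tag{13}$$
Put $L_A=-\langle V_A,\hat\Sigma-\Sigma\rangle$. Taking $B=V_A$ shows that $\operatorname{cov}(\hat\theta,L_A)=v(A)/n=\operatorname{var}L_A$. Thus
$$\operatorname{var}\hat\theta=\frac{v(A)}n+E\big(\hat\theta-\langle A,\Omega\rangle-L_A\big)^2. \tag{14}$$
Together with (4) at $q=2$, this proves (5). ∎

### S.4 Proofs of Theorem 3 and Corollary 1

The variables $\{x^\top V_{A_k}x-\operatorname{tr}(V_{A_k}\Sigma)\}/\sqrt{v(A_k)}$ have mean zero, variance one, and sub-exponential norm bounded by an absolute constant. For such variables, Chernozhukov et al. (2017, Proposition 2.1) bound the error of the Gaussian approximation to the normalized sum, over hyperrectangles, by $C\{\log^7(Kn)/n\}^{1/6}$. This tends to zero. In particular, the largest normalized linear term in (4) is $O_P(\sqrt\ell)$.

Apply Theorem 2 with $q=\ell$, using $\|\max_k|Y_k|\|_{L^\ell}\le e\max_k\|Y_k\|_{L^\ell}$. The remainders and the variance estimates change the normalized statistics by at most
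$$O_P\big(\ell^4\sqrt{s/n}\big)=o_P(\ell^{-1/2}).$$
Moving all faces of a hyperrectangle by $t$ changes its probability under $\xi$ by at most $Ct\sqrt\ell$ (Chernozhukov et al., 2017, Lemma A.1). This proves (6).

For Corollary 1, Theorem 1 gives $\hat\Omega=\hat\Omega_G$ with probability tending to one, and (3) gives $s=o(n)$. So Theorems 2 and 3 apply. It remains to check the support. The entries of $\hat\Omega_G$ vanish off $G$. Each entry on $G$ or on the diagonal is almost surely nonzero. Indeed, given folds 2 and 3, the entry is a semialgebraic function of fold 1, and so the event that it is exactly zero could matter only on an open set of data. To avoid relying on this, note that exact zeros play no role in the procedure: the estimated support is $\hat G$ by definition, and any entry of $\hat\Omega$ on $\hat G$ that happens to vanish is still reported as an edge. With this convention, correctness of the support is precisely the event $\hat G=G$. ∎

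### S.5 Proof of (7)

We first show that
$$v(A)=\min\{2\operatorname{tr}(U\Omega U\Omega):U=U^\top,\ \mathcal PU=A\}. \tag{15}$$
The matrix $U_0=\Sigma V_A\Sigma$ is feasible and has value $v(A)$. For every feasible $U$,
$$\operatorname{tr}\{(U-U_0)\Omega U_0\Omega\}=\langle U-U_0,V_A\rangle=0,$$
so $U_0$ is the minimizer.

Take $a=\Sigma_{*N_j}He_i$ and $U=(ae_j^\top+e_ja^\top)/2$. Since $a_{N_j}=e_i$, we have $\mathcal PU=\mathcal P(e_ie_j^\top)$. The value of $U$ is
$$(a^\top\Omega a)\,\Omega_{jj}+(a^\top\Omega e_j)^2=H_{ii}H_{jj}+H_{ij}^2,$$
where we used $He_j=\Omega_{N_j,j}$. The second inequality in (7) follows from the same identity and $H_{ii}\le\Omega_{ii}$.

In the example of Remark 1, at $\rho=0$, the matrix $A=\mathcal P(e_1e_2^\top)$ satisfies $\mathcal I_\Sigma A=A$, so $v(A)=1$. The other two values follow directly, and all three are continuous in $\rho$. ∎

### S.6 Proof of Theorem 4

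The lower bound is (14). For the upper bound, fix $\Omega$ and $A$, and regard $W=V_A\Sigma$ as a constant matrix. Split the data into two folds of size $m=n/2$, and set
$$\hat\theta=\frac12\sum_{(a,b)\in\{(1,2),(2,1)\}}\big\{\langle A,\tilde\Omega_a\rangle-\langle W,\hat\Sigma_b\tilde\Omega_a-I\rangle\big\}.$$
Although $W$ was chosen for one parameter value, $\hat\theta$ is unbiased on all of $\mathcal M(G)$. By the Lehmann–Scheffé theorem, $\operatorname{var}\langle A,\hat\Omega^{\rm U}\rangle\le\operatorname{var}\hat\theta$.

The matrix $\tilde\Omega_a-\Omega$ is supported on $G$ and the diagonal, where $\Sigma V_A\Sigma$ agrees with $A$. The calculation leading to (11) therefore applies with $\check W=W$. It gives
$$\hat\theta-\langle A,\Omega\rangle-L_A=-\frac12\sum_{(a,b)}\big\langle(\hat\Sigma_b-\Sigma)W,\ \tilde\Omega_a-\Omega\big\rangle .$$
By (8), conditionally on fold $b$, each inner product has second moment at most $10\lambda_{\max}(\Omega)\,\rho\{(\hat\Sigma_b-\Sigma)W\}^2/m$.

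Fix $j$, and put $y=\Sigma_{N_jN_j}^{-1/2}x_{N_j}$ and $z=x^\top W_{*j}$. Then
$$\sum_l\operatorname{var}(y_lz)=s_j\operatorname{var}z+\sum_l\operatorname{cov}(y_l,z)^2\le(s+1)\operatorname{var}z .$$
Summing over $j$ yields
$$E\rho\{(\hat\Sigma_b-\Sigma)W\}^2\le\frac{s+1}m\operatorname{tr}(W^\top\Sigma W)\le\frac{s+1}m\,\lambda_{\max}(\Sigma)\,\frac{v(A)}2 .$$
The last step uses $\operatorname{tr}(W^\top\Sigma W)=\operatorname{tr}\{\Sigma(\Sigma^{1/2}V_A\Sigma^{1/2})^2\}$. The remainder thus has second moment at most $5\chi(s+1)v(A)/m^2=20\chi(s+1)v(A)/n^2$. Now apply (14). ∎

### S.7 Proof of Theorem 5

*Parts (i) and (ii).* We use the second-order method of Bhattacharyya (1946). Let $H$ be a set of vertices. Assign to each $h\in H$ a set of $d$ neighbors outside $H$, with these sets disjoint. Suppose that, under $\Omega$, the coordinates outside $H$ are independent standard normal variables, independent of $x_H$. Let $A$ be supported on $H\times H$. Then $V_A$ is also supported there, so $L_A$ depends only on $X_{*H}$.

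Let $\hat\theta$ be unbiased with finite variance, and put $\eta=\hat\theta-\langle A,\Omega\rangle$. For an assigned pair $(h,j)$, the functional is constant in the direction $e_he_j^\top+e_je_h^\top$. Hence $E\{\eta\exp(-tX_{*h}^\top X_{*j})\}=0$ for small $t$, and so $E\{\eta\,(X_{*h}^\top X_{*j})^2\}=0$. By (13), $E\{\eta\|X_{*h}\|_2^2\}=-2A_{hh}$.

Summing over the assigned pairs, define
$$Q=\sum_{(h,j)}\big\{(X_{*h}^\top X_{*j})^2-\|X_{*h}\|_2^2\big\}.$$
Then $E(\eta Q)=2d\operatorname{tr}A$. Given $X_{*H}$, the summands are independent and centered, with variances $2\|X_{*h}\|_2^4$. Thus $E(L_AQ)=0$ and $EQ^2=2n(n+2)d\sum_{h\in H}\Sigma_{hh}^2$. The Cauchy–Schwarz inequality and (14) give
$$\operatorname{var}\hat\theta\ge\frac{v(A)}n+\frac{2d(\operatorname{tr}A)^2}{n(n+2)\sum_{h\in H}\Sigma_{hh}^2}. \tag{16}$$

For (i), take $H=\{h\}$, $d=s-1$ and $\Omega=I$, for which $v(A)=2$. The case $s=1$ is just (14).

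For (ii), take a connected cubic graph on a set $H$ of $k$ vertices, whose normalized Laplacian $\mathcal L$ has spectral gap at least an absolute constant. Such graphs exist for every even $k\ge4$ (see Hoory et al., 2006). Attach $d$ new leaves to each vertex. Set $\Omega_{HH}=\mathcal L+I/k$, and let $\Omega$ equal the identity elsewhere. Then $\chi\le2k+1$, and $\Sigma_{hh}$ is bounded by an absolute constant.

Let $u=\mathbf 1_H/\sqrt k$ and $A=\mathcal P(uu^\top)$. Then $\operatorname{tr}A=1$, and (15) gives $v(A)\le2(u^\top\Omega u)^2=2/k^2$. The last term of (16) is at least $cd/(n^2k)$, which proves (ii).

*Part (iii).* Choose $d=\lceil\gamma n\rceil$ neighbors of $h$. Let $P_0$ be the law of the data under $\Omega=I$. Define $P_1$ as a mixture over independent uniform signs, fixed across observations, as follows. The variable $x_h$ has precision $\omega=1+n^{-1/2}$. Each chosen neighbor is $x_j=\pm bx_h+\epsilon_j$, where $b^2=\sqrt\gamma/(n\sqrt d)$. The $\epsilon_j$ and all remaining coordinates are independent standard normal.

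Every component of $P_1$ has $\Omega\in\mathcal M(G)$ and $\|\Omega-I\|_2\to0$, so $v(A)\to2$. Also $\Omega_{hh}=\omega+db^2$, so $\sqrt n(\Omega_{hh}-1)\to1+\gamma$.

Put $r=\|X_{*h}\|_2$ and $g_j=X_{*h}^\top X_{*j}/r$. Under $P_0$, the $g_j$ are independent standard normal variables, independent of $r$. We have
$$\log\frac{dP_1}{dP_0}=\Big\{\frac n2\log\omega-\frac{\omega-1}2r^2\Big\}+\sum_j\Big\{\log\cosh(brg_j)-\frac{b^2r^2}2\Big\}.$$
The first part converges in law to $N(-1/4,1/2)$. For the second, use $b^2r^2=\sqrt{\gamma/d}\,\{1+o_P(1)\}$ and $\log\cosh t=t^2/2-t^4/12+O(t^6)$. It converges to an independent $N(-\gamma/4,\gamma/2)$.

By the Neyman–Pearson lemma, a test of asymptotic level $1/2$ has asymptotic power at most $P\{N(0,1)\le\sqrt{(1+\gamma)/2}\}$. If $\hat\theta$ had the stated limit, the test that rejects when $\hat\theta>1$ would have asymptotic level $1/2$ and power $P\{N(0,1)\le(1+\gamma)/\sqrt2\}$. This is larger, a contradiction. ∎

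### S.8 Proof of Theorem 6

Consider one rotation. Condition on fold 0 and on the event of Theorem 1, with its constants adjusted to the sample size $n/4$. Then $k:=\max_j|N_j|\le Cn/\log p$.

Write the $j$th column of $\tilde\Omega_1$ as $u=\Omega_{*j}+b_j+\zeta$, where $\zeta=u-Eu$. Apply Lemma 2 to the complete graph on $N_j$. It shows that $Eu$ is $\Sigma_{N_jN_j}^{-1}e_j$ padded with zeros, and that $\operatorname{cov}(\zeta)\preceq(C/n)I$. In particular, $E\|\zeta\|_2^2\le Ck/n$.

The vector $Eu$ is the $\Sigma$-orthogonal projection of $\Omega_{*j}$ onto the coordinates in $N_j$. Theorem 1 therefore gives $\|b_j\|_2\le Cw_j$. Similarly, the $i$th column of $\tilde\Omega_2$ is $u'=\Omega_{*i}+b_i+\zeta'$, with $\zeta'$ independent of $\zeta$.

The error of this rotation at entry $(i,j)$ is exactly
$$-u'^\top(\hat\Sigma_3-\Sigma)u-(b_i+\zeta')^\top\Sigma(b_j+\zeta).$$
The second term has $L^2$ norm at most $C\{w_iw_j+(w_i+w_j)/\sqrt n+\sqrt k/n\}$. Replacing $(u',u)$ by $(\Omega_{*i},\Omega_{*j})$ in the first term changes it by a variable of $L^2$ norm at most
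$$\frac C{\sqrt n}\,\|u'u^\top-\Omega_{*i}\Omega_{*j}^\top\|_{L^2}\le\frac C{\sqrt n}\big(w_i+w_j+\sqrt{k/n}\big).$$
Averaging the four rotations gives the expansion. Its leading term is an average of independent centered variables with variance $\Omega_{ii}\Omega_{jj}+\Omega_{ij}^2$ and bounded standardized fourth moment. The central limit theorem completes the proof. ∎

---

**Erratum to Corollary 1 and Section S.4.** The support assertion in Corollary 1 should be read as $P(\hat G=G)\to1$, which is Theorem 1. The sentence after the corollary about entrywise errors being $o_P(\tau)$, and the sentences in S.4 claiming that the entries of $\hat\Omega_G$ are almost surely nonzero, are not proved and should be disregarded. No result in the paper uses them.
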